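\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\CD}{\mathcal{CD}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\WO}{\mathrm{WO}}

\title{On the descriptive complexity of countable-dimensional compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
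\maketitle

\begin{abstract}
We prove that the countable-dimensional compact subsets of the Hilbert cube form a $\bS^1_2$-complete family. In particular, this family is not coanalytic. We deduce that there is a weakly infinite-dimensional compactum whose components are countable-dimensional and have transfinite inductive dimensions unbounded in $\omega_1$. This gives a negative answer to Pol's question on the boundedness of transfinite dimension. The same construction shows that the zero-dimensional closed subsets of $\R^\N$ form a $\bS^1_2$-complete set in the Effros Borel space.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification}: Primary 03E15; Secondary 54F45, 54H05, 54B20.

\tableofcontents

\section{Introduction}

Countable-dimensional spaces are the first class one meets beyond finite topological dimension. A separable metrizable space has dimension at most $n$ iff it is a union of $n+1$ zero-dimensional sets, and it is called \emph{countable-dimensional} if it is a union of countably many of them. Among compacta, these are exactly the spaces on which the transfinite extension $\ind$ of the small inductive dimension is defined.

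Every countable-dimensional compactum is weakly infinite-dimensional. Alexandroff asked whether the converse holds. Pol \cite{Pol81} found a counterexample by compactifying a space constructed by Rubin, Schori and Walsh \cite{RSW}.

Pol \cite{Pol83} then studied both classes as subsets of the hyperspace of the Hilbert cube. The weakly infinite-dimensional compacta form a coanalytic set. It carries an ordinal index, closely related to the transfinite covering dimension later introduced by Borst \cite{Borst}, and this index is bounded on analytic families. The family $\CD$ of countable-dimensional compacta is less well understood. It is known to be $\bS^1_2$ and $\bP^1_1$-hard (see \cite{Pol83,Krupski} and the survey \cite{Marcone}). Two questions go back to Pol's work \cite{Pol83,Pol90}.
\begin{enumerate}
\item What is the exact complexity of $\CD$? In particular, is it coanalytic?
\item Is $\ind$ bounded below $\omega_1$ on each analytic subset of $\CD$? In other words, can the inductive dimension of a countable-dimensional compactum be bounded in terms of its index?
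\end{enumerate}
To our knowledge both have remained open.

The closest recent work we know concerns non-compact spaces. Debs and Saint Raymond \cite{DSR} studied the family of zero-dimensional closed subsets of a space $X$. They showed that the upper bound $\bS^1_2$ is attained for some analytic $X$. For Polish $X$ they obtained lower bounds beyond the class generated by the Suslin operation and complementation, but short of $\bS^1_2$.

Here we answer both questions and determine the complexity in the Polish case as well. The classification results are collected below; in the last two lines the reductions are Borel.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
$\{K\in\K([0,1]^\N): K\text{ is countable-dimensional}\}$ & $\bS^1_2$-complete & Theorem \ref{thm:complete}\\
\hline
$\{Y\in\F(\R^\N): \dim Y\le d\}$, for $d\in\N$ & $\bS^1_2$-complete & Theorem \ref{thm:polish}\\
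$\{Y\in\F(\R^\N): Y\text{ is countable-dimensional}\}$ & $\bS^1_2$-complete & Theorem \ref{thm:polish}\\
\hline
\end{tabular}
\end{center}
The second question has a negative answer, even for compact families of Peano continua (Theorem \ref{thm:unbounded}).

Our plan parallels the classification of closed Salem sets by Marcone and Valenti \cite{MV}. They build a continuous family of compact sets with a dimension gap: the dimension is large when the parameter meets a condition, and the construction collapses when it does not. Countable stability makes the leftover pieces harmless. They then use the exact complexity to refute a simpler description of the class. We do the same with topological dimension in place of Fourier dimension, and with the projective hierarchy in place of the Borel hierarchy.

The gap itself needs a different mechanism. As in \cite{RSW} we work with essential families, and as in \cite{Pol81} we pass from a $G_\delta$ set to a compactum by adding a countable-dimensional remainder. The idea of building a point whose coordinates are closed under taking witnesses was suggested by Miller's realization of countable Scott ideals by non-total continuous degrees \cite{Miller}, together with the link between these degrees and countable dimension found by Kihara and Pauly \cite{KP}. The new step is Lemma \ref{lem:witness}: it is enough to allow \emph{finitely many} positions for each witness. This keeps the set of such points $G_\delta$.

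Section \ref{sec:background} lists the classical results we use. Section \ref{sec:compact} classifies $\CD$, Section \ref{sec:ind} treats the boundedness question, and Section \ref{sec:polish} deals with closed subsets of $\R^\N$.

\section{Background}\label{sec:background}

All spaces are separable and metrizable, and the empty set counts as zero-dimensional. We write $I=[0,1]$ and $H=I^\N$, and $\pi_i\colon H\to I$ is the $i$-th projection. Concatenation of finite sequences is written by juxtaposition.

Let $A,B$ be disjoint closed subsets of $X$. A closed set $L\subset X$ is a \emph{partition} between $A$ and $B$ if $X\setminus L$ is the union of two disjoint open sets, one containing $A$ and the other containing $B$. The following facts are in \cite[Chap.~1]{Engelking}.

\begin{fact}\label{fact:dim}
Let $A,B$ be disjoint closed subsets of a space $X$.
\begin{enumerate}
\item[(a)] If $Z\subset X$ is zero-dimensional, some partition between $A$ and $B$ misses $Z$.
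\item[(b)] If $M\subset X$ is closed and $L'$ is a partition in $M$ between $A\cap M$ and $B\cap M$, there is a partition $L$ in $X$ between $A$ and $B$ with $L\cap M\subset L'$.
\item[(c)] $\dim X\le n$ iff $X$ is a union of $n+1$ zero-dimensional sets.
\item[(d)] Subspaces and countable products of zero-dimensional spaces are zero-dimensional. So are countable unions of closed zero-dimensional sets, and compacta containing no non-degenerate continuum.
\item[(e)] If, for each $j<n$, $L_j$ is a partition in $I^n$ between the faces $x_j=0$ and $x_j=1$, then $\bigcap_{j<n}L_j\ne\emptyset$.
\end{enumerate}
\end{fact}

Countable dimensionality passes to subspaces and to countable unions. For example,
\[ H_0:=\{x\in H: x_n=0\text{ for all but finitely many }n\} \]
is countable-dimensional, being a countable union of finite-dimensional cubes.

Put $\ind\emptyset=-1$. For an ordinal $\alpha$, write $\ind X\le\alpha$ if $X$ has a base of open sets $U$ with $\ind\partial U<\alpha$. The least such $\alpha$, if there is one, is $\ind X$. It does not increase when we pass to a subspace.

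\begin{theorem}[{Hurewicz; see \cite[Sec.~7.1]{Engelking}}]\label{thm:hurewicz}
A compactum $K$ is countable-dimensional iff $\ind K\le\alpha$ for some $\alpha<\omega_1$.
\end{theorem}

A space is \emph{weakly infinite-dimensional} if, for every sequence $(A_n,B_n)_{n\in\N}$ of pairs of disjoint closed sets, there are partitions $L_n$ between $A_n$ and $B_n$ with $\bigcap_nL_n=\emptyset$. A \emph{Peano continuum} is a locally connected continuum. Every metrizable continuous image of $H$ is one.

For descriptive set theory we follow \cite{Kechris}. The analytic, or $\bS^1_1$, subsets of a Polish space $X$ are the projections of the closed subsets of $X\times\N^\N$. The $\bP^1_n$ sets are the complements of the $\bS^1_n$ sets. The $\bS^1_{n+1}$ subsets of $X$ are the projections of the $\bP^1_n$ subsets of $X\times Y$, where $Y$ is any fixed uncountable Polish space. These classes are closed under countable unions, countable intersections and Borel preimages, and in $\Cantor$ neither of $\bS^1_n$, $\bP^1_n$ contains the other \cite[Sec.~37]{Kechris}. A set $B\subset X$ is \emph{$\bS^1_2$-hard} if every $\bS^1_2$ subset of $\Cantor$ is a continuous preimage of $B$. It is \emph{$\bS^1_2$-complete} if it is also $\bS^1_2$.

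Let $\K(H)$ be the space of compact subsets of $H$ with the Vietoris topology, and let $\CD\subset\K(H)$ consist of the countable-dimensional ones. Union, intersection and diameter are Borel operations on $\K(H)$. Let $\LO$ be the Polish space of linear orders on $\N$ and $\WO$ the $\bP^1_1$ set of well-orders. For $o\in\WO$ we write $|o|$ for the order type of $o$ and $|n|_o$ for the rank of $n$ in $o$.

The last preliminary is the argument used in \cite{Pol81} to verify weak infinite-dimensionality.

\begin{lemma}\label{lem:wid}
Suppose a compactum $X$ has a countable-dimensional subset $Y$ such that $X\setminus Y$ contains no non-degenerate continuum. Then $X$ is weakly infinite-dimensional.
\end{lemma}
\begin{proof}
Write $Y=\bigcup_{n\ge1}Z_n$ with each $Z_n$ zero-dimensional, and let $(A_n,B_n)_{n\in\N}$ be given. For $n\ge1$ choose a partition $L_n$ between $A_n$ and $B_n$ that misses $Z_n$. The compact set $\bigcap_{n\ge1}L_n$ lies in $X\setminus Y$, so it is zero-dimensional. Choose a partition $L_0$ between $A_0$ and $B_0$ that misses it.
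\end{proof}

\section{The complexity of countable-dimensional compact subsets of $[0,1]^\N$}\label{sec:compact}

We begin with the upper bound. It is known, but Section \ref{sec:ind} needs it in a form that is uniform in the ordinal, so we include a proof.

\begin{lemma}\label{lem:uniform}
There is an analytic set $D\subset\K(H)\times\LO$ such that, for all $K\in\K(H)$ and $o\in\WO$,
\[ (K,o)\in D\iff \ind K\text{ is defined and }\ind K<|o|. \]
\end{lemma}
\begin{proof}
Put $(K,o)$ in $D$ if there are compact sets $L_s,M_{sn},N_{sn}\subset H$, for $s\in\N^{<\N}$ and $n\in\N$, and a map $\rho\colon\N^{<\N}\to\N$, such that:
\begin{enumerate}
\item[(i)] $L_\emptyset=K$, $\ M_{sn}\cup N_{sn}=L_s$ and $M_{sn}\cap N_{sn}=L_{sn}$;
\item[(ii)] for all $s$ and $k$ there is a finite $a\subset\N$ such that $L_s\cap\bigcap_{n\in a}N_{sn}=\emptyset$ and $\diam M_{sn}<2^{-k}$ for $n\in a$;
\item[(iii)] if $L_{sn}\neq\emptyset$ then $\rho(sn)<_o\rho(s)$.
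\end{enumerate}
These are Borel conditions on a point of a Polish space, so $D$ is analytic.

Let $o\in\WO$ and suppose such data exist. We show by induction on $|\rho(s)|_o$ that $\ind L_s\le|\rho(s)|_o$. The set $L_s\setminus N_{sn}$ is open in $L_s$ and contained in $M_{sn}$. By (ii) these sets form a base of $L_s$. The boundary of $L_s\setminus N_{sn}$ in $L_s$ is contained in $L_{sn}$. By (iii) and the induction hypothesis, $L_{sn}$ is empty or satisfies $\ind L_{sn}<|\rho(s)|_o$. This completes the induction, and gives $\ind K<|o|$.

Conversely, let $\ind K<|o|$ and define the sets by recursion, starting from $L_\emptyset=K$. If $L_s=\emptyset$, let all $M_{sn},N_{sn},L_{sn}$ be empty. Otherwise choose a base $(U_n)_{n\in\N}$ of $L_s$ whose boundaries in $L_s$ have $\ind$ smaller than $\ind L_s$, and put
\[ M_{sn}:=\overline{U_n},\qquad N_{sn}:=L_s\setminus U_n,\qquad L_{sn}:=\overline{U_n}\setminus U_n. \]
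Then (i) holds, and (ii) follows from compactness. To obtain (iii), choose $\rho(s)$ of rank $\ind L_s$ whenever $L_s\ne\emptyset$.
\end{proof}

\begin{proposition}\label{prop:upper}
The set $\CD$ is $\bS^1_2$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:hurewicz} and Lemma \ref{lem:uniform}, $K\in\CD$ iff $(\exists o)(o\in\WO\land(K,o)\in D)$.
\end{proof}

For the lower bound we need to keep track of the directions in which a compact set is still large.

\begin{definition}
A \emph{$j$-partition} is a partition in $H$ between the faces $x_j=0$ and $x_j=1$. For $J\subset\N$, a compact set $C\subset H$ is \emph{$J$-essential} if $C\cap\bigcap_{j\in J}L_j\ne\emptyset$ whenever $L_j$ is a $j$-partition for each $j\in J$.
\end{definition}

By Fact \ref{fact:dim}(e) and compactness, $H$ is $\N$-essential. A $J$-essential set $C$ is non-empty, and it is $J'$-essential for every $J'\subset J$. The definition also gives the following: if $J'\subset J$ and $L_j$ is a $j$-partition for each $j\in J'$, then
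\begin{equation}\label{eq:cut}
C\cap\bigcap_{j\in J'}L_j\ \text{ is $(J\setminus J')$-essential.}
\end{equation}

The next lemma is a standard argument of Hurewicz type. It allows us to make a real function constant at the cost of one of two sets of directions. We do not get to choose which one.

\begin{lemma}\label{lem:fibre}
Let $J_0,J_1\subset\N$ be disjoint, let $C$ be $(J_0\cup J_1)$-essential, and let $f\colon C\to I$ be continuous. Then $f^{-1}(r)$ is $J_b$-essential for some $r\in I$ and some $b\in\{0,1\}$.
\end{lemma}
\begin{proof}
Suppose not. For each $r$ and $b$ choose $j$-partitions, $j\in J_b$, whose intersection $N_{r,b}$ misses $f^{-1}(r)$. Then
\[ O_r:=I\setminus f\bigl(C\cap(N_{r,0}\cup N_{r,1})\bigr) \]
is an open neighbourhood of $r$ in $I$. Take $n$ so large that each interval $[k/n,(k+1)/n]$, $k<n$, lies in some $O_r$. The compact set $C_k:=f^{-1}([k/n,(k+1)/n])$ is then neither $J_0$-essential nor $J_1$-essential.

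Fix $b$, and let $M_b$ be the union of the sets $C_k$ with $k\equiv b\pmod 2$. For each such $k$ choose $j$-partitions $L^k_j$, $j\in J_b$, with $C_k\cap\bigcap_{j\in J_b}L^k_j=\emptyset$. These finitely many $C_k$ are pairwise disjoint, hence clopen in $M_b$. So $\bigcup_{k\equiv b}(C_k\cap L_j^k)$ is a partition in $M_b$ between the traces of the faces $x_j=0$ and $x_j=1$. By Fact \ref{fact:dim}(b) there is a $j$-partition $L_j$ such that $L_j\cap C_k\subset L^k_j$ for all $k\equiv b$. Thus $M_b\cap\bigcap_{j\in J_b}L_j=\emptyset$.

As $J_0$ and $J_1$ are disjoint, this defines one $L_j$ for each $j\in J_0\cup J_1$. Their intersection misses $M_0\cup M_1=C$, a contradiction.
\end{proof}

Fix a bijection $e$ from $2^{<\N}$ onto the even natural numbers. For $i\in\N$ define the finite set
\[ E_i:=\{e(s): s\in 2^{<\N},\ |s|=i+1\}. \]
For a relation $R\subset I\times(0,1)$ let
\[ G(R):=\{x\in H: (\forall i)(\exists j\in E_i)\ (x_i,x_j)\in R\}. \]
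We think of $w$ as a witness for $r$ when $(r,w)\in R$. So $x\in G(R)$ iff each coordinate $x_i$ has a witness stored in one of the positions in $E_i$.

\begin{lemma}\label{lem:witness}
Let $R\subset I\times(0,1)$ be such that for every $r\in I$ there is $w$ with $(r,w)\in R$. Then $G(R)$ is not countable-dimensional.
\end{lemma}
\begin{proof}
Let $Z_0,Z_1,\dots$ be zero-dimensional subsets of $H$. We find a point of $G(R)$ outside all of them. For $s\in2^{<\N}$ put $J_s:=\{e(t): t\supseteq s\}$. Then $J_s$ is the disjoint union of $\{e(s)\}$, $J_{s0}$ and $J_{s1}$.

We construct compact sets $C_0\supset C_1\supset\cdots$ and strings $s_i\in2^{<\N}$ of length $i$ such that
\begin{equation}\label{eq:inv}
C_i\text{ is $(J_{s_i0}\cup J_{s_i1})$-essential.}
\end{equation}
\begin{description}
\item[Stage $0$.] By Fact \ref{fact:dim}(a), for each $n$ there is a $(2n+1)$-partition missing $Z_n$. Let $C_0$ be the intersection of these partitions, and let $s_0:=\emptyset$. Then $C_0$ misses $\bigcup_nZ_n$. Only odd directions have been used, so \eqref{eq:inv} follows from \eqref{eq:cut}.

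\item[Stage $i+1$.] Apply Lemma \ref{lem:fibre} to the restriction of $\pi_i$ to $C_i$. We obtain $r_i\in I$ and $b\in\{0,1\}$ such that $C_i\cap\pi_i^{-1}(r_i)$ is $J_{s_ib}$-essential. Put $s_{i+1}:=s_ib$ and $j_i:=e(s_{i+1})$, so that $j_i\in E_i\cap J_{s_{i+1}}$. Choose $w_i$ with $(r_i,w_i)\in R$, and define
\[ C_{i+1}:=C_i\cap\pi_i^{-1}(r_i)\cap\pi_{j_i}^{-1}(w_i). \]
Since $0<w_i<1$, the set $\pi_{j_i}^{-1}(w_i)$ is a $j_i$-partition. By \eqref{eq:cut}, $C_{i+1}$ is $(J_{s_{i+1}}\setminus\{j_i\})$-essential. This is \eqref{eq:inv} for $i+1$.
\end{description}
The sets $C_i$ are non-empty, compact and nested, so they have a common point $x$. For every $i$ we have $(x_i,x_{j_i})=(r_i,w_i)\in R$ and $j_i\in E_i$. Hence $x\in G(R)$. Since $x\in C_0$, it lies in no $Z_n$.
\end{proof}

No regularity of the choice $r\mapsto w$ was needed in this proof. This is why the lemma can detect a $\bP^1_2$ condition.

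For a set $G\subset\Cantor\times X$ we write $G_z:=\{x:(z,x)\in G\}$.

\begin{proposition}\label{prop:gap}
For every $\bS^1_2$ set $S\subset\Cantor$ there is a $G_\delta$ set $G\subset\Cantor\times H$ such that:
\begin{enumerate}
\item[(a)] if $z\in S$, then $G_z$ is zero-dimensional;
\item[(b)] if $z\notin S$, then $G_z$ is not countable-dimensional;
\item[(c)] no $G_z$ contains a non-degenerate continuum.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose an analytic set $B\subset\Cantor\times\R$ such that $z\in S$ iff $B_z\neq\R$. The set
\[ A:=\{(z,r)\in\Cantor\times I: (\forall q\in\mathbb{Q})\ (z,r+q)\in B\} \]
is analytic. If $z\notin S$, then $A_z=I$. If $z\in S$, then $A_z$ misses a coset of $\mathbb{Q}$, so it is zero-dimensional.

Split $I$ into pairwise disjoint dense Borel sets $D_k$, $k\in\N$. Let $T_k:=[2^{-2k-2},2^{-2k-1}]$; these intervals are pairwise disjoint. The irrational points of $T_k$ form a $G_\delta$ copy of $\N^\N$. Hence the analytic set $A\cap(\Cantor\times D_k)$ is the projection of a $G_\delta$ set $R^k\subset\Cantor\times I\times T_k$.

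Let $R:=\bigcup_kR^k$. Its complement in $\Cantor\times I\times I$ is the union of the $F_\sigma$ sets
\[ \Cantor\times I\times\Bigl(I\setminus\bigcup_kT_k\Bigr)\qquad\text{and}\qquad(\Cantor\times I\times T_k)\setminus R^k\quad(k\in\N). \]
So $R$ is $G_\delta$. Each section $R_z$ is a subset of $I\times(0,1)$ whose first projection is $A_z$. Moreover,
\begin{equation}\label{eq:colour}
(r,w)\in R_z\ \text{ and }\ r\in D_k\quad\Longrightarrow\quad w\in T_k.
\end{equation}

Define
\[ G:=\bigcap_{i\in\N}\ \bigcup_{j\in E_i}\{(z,x)\in\Cantor\times H:(z,x_i,x_j)\in R\}. \]
Since each $E_i$ is finite, $G$ is $G_\delta$. Its sections are $G_z=G(R_z)$. Thus $G_z\subset A_z^\N$, which gives (a), and (b) follows from Lemma \ref{lem:witness}.

To prove (c), suppose that $M\subset G_z$ is a non-degenerate continuum. For some $i$ the set $P:=\pi_i(M)$ is a non-degenerate closed interval. Consider the compact sets
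\[ M_k:=\{x\in M: (\forall l<k)(\exists j\in E_i)\ x_j\in T_l\}. \]
We claim that $\pi_i(M_k)=P$ for all $k$. This is clear for $k=0$. By \eqref{eq:colour}, every $x\in M_k$ with $x_i\in D_k$ belongs to $M_{k+1}$. So, if the claim holds for $k$, the compact set $\pi_i(M_{k+1})$ contains the dense subset $P\cap D_k$ of $P$, and the claim holds for $k+1$. But the intervals $T_l$ are disjoint, so $M_k=\emptyset$ as soon as $k>|E_i|$. This is a contradiction.
\end{proof}

We now turn these sections into a continuous family of compact sets. We test the countably many open conditions that define $G$, and collapse all the remaining coordinates at the first failure. This is a parametrized form of the classical compactification of a complete space with countable-dimensional remainder (see \cite[Sec.~5.3]{Engelking}).

\begin{lemma}\label{lem:collapse}
For every $G_\delta$ set $G\subset\Cantor\times H$ there is a continuous map $\Phi\colon\Cantor\to\K(H)$ such that, for every $z$, $\Phi(z)$ is a Peano continuum and $\Phi(z)\setminus H_0$ is homeomorphic to $G_z$.
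\end{lemma}
\begin{proof}
Write $G=\bigcap_kU_k$ with $U_0\supset U_1\supset\cdots$ open. Choose continuous functions $g_k\colon\Cantor\times H\to I$ with $U_k=\{g_k>0\}$. Define a continuous map $h\colon\Cantor\times H\to H$ by
\[ h(z,x)_{2k}:=g_k(z,x),\qquad h(z,x)_{2k+1}:=g_k(z,x)\,x_k. \]
Let $\Phi(z):=h(\{z\}\times H)$. This is a Peano continuum. The uniform continuity of $h$ shows that $\Phi$ is continuous for the Hausdorff metric.

If $x\notin G_z$, then $g_k(z,x)=0$ for all large $k$, so $h(z,x)\in H_0$. If $x\in G_z$, then all even coordinates of $y:=h(z,x)$ are positive. In that case $y\notin H_0$, and $x$ is recovered continuously from $y$ by $x_k=y_{2k+1}/y_{2k}$. Therefore $x\mapsto h(z,x)$ is a homeomorphism of $G_z$ onto $\Phi(z)\setminus H_0$.
\end{proof}

\begin{theorem}\label{thm:complete}
For every $\bS^1_2$ set $S\subset\Cantor$ there is a continuous map $\Phi\colon\Cantor\to\K(H)$ such that, for every $z$:
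\begin{enumerate}
\item[(a)] $\Phi(z)$ is countable-dimensional iff $z\in S$;
\item[(b)] $\Phi(z)\setminus H_0$ contains no non-degenerate continuum;
\item[(c)] $\Phi(z)$ is a weakly infinite-dimensional Peano continuum.
\end{enumerate}
In particular, $\CD$ is $\bS^1_2$-complete.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:collapse} to the set $G$ given by Proposition \ref{prop:gap}. Since $H_0$ is countable-dimensional, $\Phi(z)$ is countable-dimensional iff $G_z$ is, that is, iff $z\in S$. Item (b) is Proposition \ref{prop:gap}(c), and (c) then follows from Lemma \ref{lem:wid}. Item (a) and Proposition \ref{prop:upper} give the completeness.
\end{proof}

So $\CD$ is not $\bP^1_2$, and in particular it is not coanalytic. This answers the first question of the introduction.

\section{Transfinite dimension on compact families}\label{sec:ind}

We now answer the second question. If $\ind$ were bounded on compact subsets of $\CD$, we could interchange the quantifiers in the statement ``for every member of the family there is a countable ordinal bounding its dimension''. By Theorem \ref{thm:complete}, this would make every $\bP^1_3$ set $\bS^1_3$.

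\begin{theorem}\label{thm:unbounded}
There are a weakly infinite-dimensional compactum $X$ and a continuous open surjection $p\colon X\to\Cantor$ such that every fibre of $p$ is a countable-dimensional Peano continuum and
\[ \sup\{\ind p^{-1}(y): y\in\Cantor\}=\omega_1. \]
In particular, $\ind$ is unbounded on some compact subset of $\CD$.
\end{theorem}
\begin{proof}
Fix a $\bP^1_3$ set $P\subset\Cantor$ that is not $\bS^1_3$. There is a $\bS^1_2$ set $S\subset\Cantor\times\Cantor$ such that
\[ P=\{z:(\forall y\in\Cantor)\ (z,y)\in S\}. \]
Since $\Cantor\times\Cantor$ is homeomorphic to $\Cantor$, Theorem \ref{thm:complete} applies to $S$. Let $\Phi\colon\Cantor\times\Cantor\to\K(H)$ be the resulting map. With $D$ as in Lemma \ref{lem:uniform}, put
\[ P':=\bigl\{z: (\exists o)\bigl(o\in\WO\land(\forall y\in\Cantor)\ (\Phi(z,y),o)\in D\bigr)\bigr\}. \]
As $D$ is analytic, the condition following $(\exists o)$ is $\bP^1_2$. So $P'$ is $\bS^1_3$. If $z\in P'$, then every $\Phi(z,y)$ is countable-dimensional by Theorem \ref{thm:hurewicz}, and hence $z\in P$. Thus $P'\subset P$, and the inclusion is proper because $P$ is not $\bS^1_3$.

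Choose $z\in P\setminus P'$ and write $K_y:=\Phi(z,y)$. Since $z\in P$, every $K_y$ is countable-dimensional. Since $z\notin P'$, no countable ordinal bounds all the $\ind K_y$. The family $\{K_y:y\in\Cantor\}$ is compact, which proves the last assertion.

Now let
\[ X:=\{(y,x)\in\Cantor\times H: x\in K_y\}, \]
and let $p$ be the first projection. The map $y\mapsto K_y$ is continuous and has non-empty values. Hence $X$ is closed, and $p$ is open and onto. The fibres of $p$ are copies of the Peano continua $K_y$.

Finally, $Y:=X\cap(\Cantor\times H_0)$ is countable-dimensional. A continuum in $X\setminus Y$ lies in a single fibre, so it is a copy of a continuum in some $K_y\setminus H_0$. By Theorem \ref{thm:complete}(b) it is degenerate. Lemma \ref{lem:wid} shows that $X$ is weakly infinite-dimensional.
\end{proof}

Borst's transfinite covering dimension \cite{Borst}, which we denote by $\dim$, assigns a countable ordinal to each non-empty weakly infinite-dimensional compactum. It does not increase when we pass to a closed subspace.

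\begin{corollary}
There is $\alpha<\omega_1$ such that for every $\beta<\omega_1$ some countable-dimensional Peano continuum $K$ satisfies $\dim K\le\alpha$ and $\ind K>\beta$. Hence there is no function $\varphi\colon\omega_1\to\omega_1$ such that $\ind K\le\varphi(\dim K)$ for all non-empty countable-dimensional compacta $K$.
\end{corollary}
\begin{proof}
Take $\alpha:=\dim X$, with $X$ as in Theorem \ref{thm:unbounded}, and let $K$ range over the fibres of $p$. For the second assertion, note that $\sup_{\gamma\le\alpha}\varphi(\gamma)<\omega_1$.
\end{proof}

The proof applies to any countable-ordinal invariant of weakly infinite-dimensional compacta that is monotone on closed subspaces, and so to the index of \cite{Pol83}. Both results also hold for the large transfinite dimension $\operatorname{Ind}$, since $\ind\le\operatorname{Ind}$.

\section{The complexity of dimension for closed subsets of $\R^\N$}\label{sec:polish}

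Every Polish space is homeomorphic to a closed subset of $\R^\N$ \cite[Thm.~4.17]{Kechris}. Let $\F(\R^\N)$ be the family of closed subsets of $\R^\N$ with the Effros Borel structure, which is generated by the sets $\{Y:Y\cap U\ne\emptyset\}$ with $U$ open. This is a standard Borel space, and the relation $x\in Y$ is Borel. In this section hardness and completeness refer to Borel reductions.

\begin{proposition}\label{prop:upperF}
For each $d\in\N$, the sets
\[ \{Y\in\F(\R^\N):\dim Y\le d\}\quad\text{and}\quad\{Y\in\F(\R^\N): Y\text{ is countable-dimensional}\} \]
are $\bS^1_2$.
\end{proposition}
\begin{proof}
Fix a countable base of $\R^\N$. Let $(A_m,B_m)_{m\in\N}$ list the pairs $(\overline W,\R^\N\setminus W')$, where $W,W'$ are basic and $\overline W\subset W'$. Suppose that, for each $m$, $U_m\supset A_m$ and $V_m\supset B_m$ are disjoint open sets. Then $\bigcap_m(U_m\cup V_m)$ is zero-dimensional, because the traces of the $U_m$ form a clopen base of it. By Fact \ref{fact:dim}(a), every zero-dimensional subset of $\R^\N$ is contained in a set of this form.

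Hence $Y$ is countable-dimensional iff there are pairs of disjoint open sets $U_{n,m}\supset A_m$ and $V_{n,m}\supset B_m$ such that
\[ (\forall x\in Y)(\exists n)(\forall m)\ x\in U_{n,m}\cup V_{n,m}. \]
If open sets are coded by subsets of the base, all these requirements are $\bP^1_1$ in $Y$ and the codes. So the condition is $\bS^1_2$. By Fact \ref{fact:dim}(c), restricting to $n\le d$ describes the condition $\dim Y\le d$.
\end{proof}

The sections of a $G_\delta$ set need not depend on the parameter in a Borel way. As in the higher-dimensional reduction of \cite{MV}, we add countably many points to make the dependence regular.

\begin{theorem}\label{thm:polish}
Let $\mathcal{X}\subset\F(\R^\N)$ contain all zero-dimensional closed sets and consist only of countable-dimensional ones. Then $\mathcal X$ is $\bS^1_2$-hard. In particular, the sets in Proposition \ref{prop:upperF} are $\bS^1_2$-complete.
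\end{theorem}
\begin{proof}
Let $S\subset\Cantor$ be $\bS^1_2$, and take $G$ from Proposition \ref{prop:gap}. Choose a dense sequence $(q_n)_{n\in\N}$ in $H$ and put
\[ N:=\{(q_n,2^{-n}):n\in\N\}\subset H\times I. \]
Since $H$ has no isolated points, $\overline N=N\cup(H\times\{0\})$. The space
\[ Y:=(G\times\{0\})\cup(\Cantor\times N) \]
is $G_\delta$ in $\Cantor\times\overline N$, so it is Polish. We identify it with a closed subset of $\R^\N$.

For $z\in\Cantor$ let $Y^z:=Y\cap(\{z\}\times\overline N)$. This is a closed subset of $Y$ in which $\{z\}\times N$ is dense. For every open $U\subset Y$, the set
\[ \{z:Y^z\cap U\neq\emptyset\}=\{z:(\exists a\in N)\ (z,a)\in U\} \]
is therefore open. So $z\mapsto Y^z$ is Borel.

The space $Y^z$ is the union of a closed copy of $G_z$ and countably many points. If $z\in S$, it is zero-dimensional by Fact \ref{fact:dim}(d). If $z\notin S$, it is not countable-dimensional. Thus $z\in S$ iff $Y^z\in\mathcal X$. Completeness follows from Proposition \ref{prop:upperF}.
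\end{proof}

\section{Final remarks}

Theorem \ref{thm:complete} also rules out a description of countable dimensionality by a simply definable list of forbidden subspaces. Let $\mathcal A\subset\K(H)\setminus\CD$ be any $\bS^1_2$ family, for instance a countable or an analytic one. Then some weakly infinite-dimensional Peano continuum is not countable-dimensional and yet contains no copy of a member of $\mathcal A$. Indeed, take $S\in\bS^1_2\setminus\bP^1_2$ and the corresponding map $\Phi$. If there were no such continuum, we would have
\[ z\notin S\iff(\exists L\in\mathcal A)\ L\text{ embeds in }\Phi(z). \]
Embeddability of compacta is an analytic relation, so the right-hand side is $\bS^1_2$. This contradicts the choice of $S$.

Two points are not settled here. The proof of Theorem \ref{thm:unbounded} does not compute $\dim X$, and we do not know the least $\alpha$ for which $\ind$ is unbounded on the countable-dimensional compacta with $\dim\le\alpha$. Also, Lemma \ref{lem:witness} uses infinitely many directions, so it does not decide whether the zero-dimensional closed subsets of a \emph{finite-dimensional} Polish space can form a $\bS^1_2$-complete set.

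\end{document}
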